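\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{A Short Proof for Conflict-Free Colouring of Subsets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc{Mathematics of computing~Hypergraphs}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{conflict-free colouring, colouring of subsets, axis-parallel rectangles}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CFPt}{\chi^t_{CF}}

\begin{document}

\maketitle

\begin{abstract}
Jartoux, Keller, Smorodinsky and Yuditsky proved that, for $t\ge2$, the $t$-subsets of any $n$ points in the plane can be coloured with $O(t^2\log^2 n)$ colours so that every axis-parallel rectangle with at least $t$ of the points contains a uniquely coloured $t$-subset.

(i) We give a short, self-contained proof of this theorem, which also lowers the number of colours to $O(t\log^2 n)$. It uses only a median split and a greedy selection.

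(ii) A similar greedy selection saves a factor of $t$ in their bound for hypergraphs with hereditarily linear Delaunay graphs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $H=(V,\E)$ be a finite hypergraph. A colouring of $V$ is \emph{conflict-free} (CF) if in every nonempty hyperedge some colour occurs exactly once. Such colourings were introduced by Even, Lotker, Ron and Smorodinsky~\cite{ELRS} as a model of frequency assignment; see~\cite{survey} for a survey. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} studied proper and polychromatic colourings of \emph{subsets} of vertices in geometric hypergraphs. The conflict-free version is due to Jartoux, Keller, Smorodinsky and Yuditsky~\cite{JKSY}.

\begin{definition}[\cite{JKSY}]
A colouring of $\binom Vt$ is a \emph{$t$-subset-CF-colouring} of $H$ if, for every $h\in\E$ with $|h|\ge t$, some colour occurs exactly once on $\binom ht$. We write $\CFPt(H)$ for the smallest number of colours in such a colouring.
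\end{definition}

\subsection{Axis-parallel rectangles}

For a finite set $P$ of points in the plane and a family $\R$ of axis-parallel rectangles, put $H(P,\R)=(P,\{r\cap P\colon r\in\R\})$, and let $n=|P|$. When $t=1$, the number of colours needed in the worst case is at least $\exp(\Omega(\sqrt{\log n}))$, by a result of Tomon~\cite{Tomon}, and at most $\exp(O(\log n/\log\log n))$, by a result of Keller~\cite{Keller}. When $t\ge2$ far fewer colours suffice: the main result of~\cite{JKSY} is that $\CFPt(H(P,\R))=O(t^2\log^2n)$. We prove it in the following stronger form.

\begin{theorem}\label{thm:rectangles}
For every $t\ge2$, every set $P$ of $n\ge2$ points in the plane and every family $\R$ of axis-parallel rectangles,
\[
\CFPt(H(P,\R))\le 3\bigl(\lfloor(2t+1)\ln n\rfloor+1\bigr)\lceil\log_2 n\rceil=O(t\log^2n).
\]
\end{theorem}

The proof in~\cite{JKSY}, the only earlier one we know of, derives the colouring of subsets from a single colouring of the points. Following Ackerman and Pinchasi~\cite{AP}, it covers each rectangle by two rectangles whose aspect ratio is a power of two. It then colours the points using the planarity of Delaunay graphs of pseudo-discs~\cite{Keszegh18} and a Clarkson--Shor estimate~\cite{CS}. The two covering rectangles can produce ties, which are resolved by a four-part geometric label and a case analysis.

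We need none of these steps. We split the points by a vertical line, recurse on both sides, and are left with the subsets that have points on both sides. For these we colour the points of each side separately and greedily. The two sides receive disjoint ranges of colours, so there are no ties between them. The colour of a subset is then the sum of the colours of two of its points.

The individual ingredients are familiar. Smorodinsky~\cite{smoro} used a median split with a reused palette for the dual problem of colouring rectangles with respect to points. On one side of the line, the rectangles that meet it behave like bottomless rectangles, or like intervals on a growing set of collinear points. Greedy colourings in that setting appear in~\cite{BCS,Keszegh12,Asinowski}, and \cref{lem:side} is a variant of them. Adding up vertex colours to colour a subset is an idea of~\cite{JKSY}, where all $t$ colours are added. What is new here is the way the two sides are combined, which allows these tools to replace the earlier argument.

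\subsection{Sparse hypergraphs}

The \emph{Delaunay graph} of $W\subseteq V$ joins $u,v\in W$ if $h\cap W=\{u,v\}$ for some $h\in\E$. As in~\cite{JKSY}, $H$ has the \emph{Hereditary Linear Delaunay} (HLD) property with parameter $c>0$ if this graph has at most $c|W|$ edges for every $W$. For such hypergraphs the bound $O(ct^2\log n)$ is proved in~\cite{JKSY}. Here too one factor of $t$ can be removed.

\begin{theorem}\label{thm:sparse}
If $H$ has $n$ vertices and has the HLD property with parameter $c$, then $\CFPt(H)\le\lfloor(2ect+1)\ln n\rfloor+1$ for every $t\ge1$.
\end{theorem}

\subsection{Organization of the paper}

\Cref{sec:prelim} recalls a standard colouring scheme, with its proof. \Cref{sec:rectangles} proves \cref{thm:rectangles}. \Cref{sec:sparse}, on which nothing else depends, proves \cref{thm:sparse}.

\section{Preliminaries}
\label{sec:prelim}

To distinguish them from the colours of subsets, we call the colours of vertices \emph{weights}. They are positive integers. The following is a rewording of a definition from~\cite{JKSY}.

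\begin{definition}
An assignment of weights to $V$ is \emph{$t$-unique-maximum} ($t$-UM) if, whenever two vertices of a hyperedge have the same weight, that hyperedge contains at least $t$ strictly heavier vertices.
\end{definition}

Such weights are obtained by the usual peeling scheme~\cite{ELRS,smoro}, in the form used for strong CF-colourings~\cite{HKS,JKSY}.

\begin{lemma}\label{lem:peel}
Let $H=(V,\E)$ have at most $n$ vertices and let $d\ge1$. Suppose that every $U\subseteq V$ has a subset $I$ with $|I|\ge|U|/d$ such that every hyperedge containing two vertices of $I$ contains at least $t$ vertices of $U\setminus I$. Then $H$ has $t$-UM weights in $\{1,\dots,\lfloor d\ln n\rfloor+1\}$.
\end{lemma}

\begin{proof}
In round $i=1,2,\dots$, let $U$ be the set of vertices that have no weight yet, and give weight $i$ to the corresponding set $I$. The vertices of $U\setminus I$ receive larger weights later, so the weights are $t$-UM. After $i>d\ln n$ rounds, at most $n(1-1/d)^i\le ne^{-i/d}<1$ vertices are left.
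\end{proof}

\section{Subsets of points and axis-parallel rectangles}
\label{sec:rectangles}

Fix $t\ge2$ and $n\ge2$, and put $k=\lfloor(2t+1)\ln n\rfloor+1$. We do not assume general position.

\begin{lemma}\label{lem:side}
Let $A$ be a set of at most $n$ points in a closed half-plane bounded by a vertical line $\ell$, and let $\R_\ell$ be the family of all axis-parallel rectangles that meet $\ell$. Then $H(A,\R_\ell)$ has $t$-UM weights in $\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
We apply \cref{lem:peel} with $d=2t+1$. Given $U\subseteq A$, list its points from bottom to top, breaking ties arbitrarily, and repeat the following step until the list is empty. Pick a point of the list that is farthest from $\ell$ and put it in $I$. Delete it from the list, together with the $t$ entries just before it and the $t$ entries just after it (or as many as there are). Clearly $|I|\ge|U|/(2t+1)$.

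Let $r\in\R_\ell$ contain two points $q,p\in I$, where $q$ was picked first. Since $p$ survived the step that picked $q$, this step deleted $t$ entries lying between $q$ and $p$ in the list. These $t$ points belong to $U\setminus I$. Their $y$-coordinates lie between those of $q$ and $p$, and their $x$-coordinates lie between those of $q$ and $\ell$. Hence they are in $r$.
\end{proof}

\begin{proof}[Proof of \cref{thm:rectangles}]
We show by induction on $j$ that $\CFPt(H(Q,\R))\le3kj$ for every $Q\subseteq P$ with $|Q|\le2^j$. The theorem is the case $j=\lceil\log_2n\rceil$. For $j=0$ there are no $t$-subsets to colour.

For $j\ge1$, partition $Q$ into sets $A$ and $B$ of at most $2^{j-1}$ points each, with $A$ on or to the left of a vertical line $\ell$ and $B$ on or to the right of it. Colour $\binom At$ and $\binom Bt$ by induction, using the same $3k(j-1)$ colours for both. The remaining $t$-subsets meet both $A$ and $B$. We call them \emph{crossing}, and colour them from a new palette $\{1,\dots,3k\}$.

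\paragraph*{Colouring the crossing subsets}
Apply \cref{lem:side} to $A$ and to $B$, and add $k$ to the weights on $B$. This gives weights $w$ on $Q$ with $w(A)\subseteq\{1,\dots,k\}$ and $w(B)\subseteq\{k+1,\dots,2k\}$. Points of equal weight belong to the same part, so $w$ is $t$-UM for $H(Q,\R_\ell)$. For each crossing subset $S$, fix a heaviest point $a(S)$ of $S\cap A$, and give $S$ the colour
\begin{equation}\label{eq:colour}
\varphi(S)=w(a(S))+\min w\bigl(S\setminus\{a(S)\}\bigr)\le3k.
\end{equation}

\paragraph*{Correctness}
Let $r\in\R$, and suppose that $h=r\cap Q$ has at least $t$ points. If $h\subseteq A$ or $h\subseteq B$, the induction hypothesis provides a uniquely coloured $t$-subset. Otherwise $r$ meets $\ell$, and it suffices to show that $\varphi$ has a unique maximum on the crossing subsets of $h$.

Let $a$ be the heaviest point of $h\cap A$, which is unique because the weights on $A$ are $t$-UM. Let $T$ consist of $t-1$ heaviest points of $h\setminus\{a\}$. A point of $T$ has at most $t-1$ heavier points in $h$, so no other point of $h$ shares its weight. Hence every other $(t-1)$-subset of $h\setminus\{a\}$ has a smaller minimum weight than $T$. Since $t\ge2$ and $B$ is heavier than $A$, the set $T$ meets $B$. Thus $S^*=T\cup\{a\}$ is crossing, and $a(S^*)=a$.

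Now let $S\subseteq h$ be any crossing subset. If $a\in S$ then $a(S)=a$, so $S\setminus\{a(S)\}$ is always a $(t-1)$-subset of $h\setminus\{a\}$. The first term of~\eqref{eq:colour} is therefore at most $w(a)$, with equality only if $a(S)=a$. The second is at most $\min w(T)$, with equality only if $S\setminus\{a(S)\}=T$. So $\varphi(S)<\varphi(S^*)$ unless $S=S^*$.
\end{proof}

\section{Hypergraphs with the HLD property}
\label{sec:sparse}

In~\cite{JKSY}, $t$-UM weights are turned into a colouring of subsets by taking sums, at the cost of a factor of $t$. Taking minima costs nothing.

\begin{observation}\label{obs:min}
If $H$ has $t$-UM weights $w$ in $\{1,\dots,m\}$, then $\CFPt(H)\le m$.
\end{observation}

\begin{proof}
Give each $t$-subset $S$ the colour $\min w(S)$. In a hyperedge with at least $t$ vertices, the $t$ heaviest vertices have unique weights. Every other $t$-subset of the hyperedge contains a vertex lighter than all of them, and so has a smaller colour.
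\end{proof}

The weights themselves come from the sampling argument of Clarkson and Shor~\cite{CS}, as they do in~\cite{JKSY}.

\begin{proof}[Proof of \cref{thm:sparse}]
Call two vertices of a nonempty set $W\subseteq V$ \emph{close in $W$} if they lie in a common hyperedge $h$ with $|h\cap W|\le t+1$. Sample each vertex of $W$ independently with probability $1/t$. A close pair becomes an edge of the Delaunay graph of the sample with probability at least $t^{-2}(1-1/t)^{t-1}\ge1/(et^2)$, where $0^0=1$. The expected number of edges of that graph is at most $c|W|/t$. So there are at most $ect|W|$ close pairs, and some vertex of $W$ is close to at most $2ect$ others.

Given $U\subseteq V$, start with $W=U$. While $W$ is nonempty, put such a vertex in $I$, and delete it from $W$ together with the vertices close to it in $W$. Then $|I|\ge|U|/(2ect+1)$. Suppose that a hyperedge $h$ contains at least two vertices of $I$, and let $q$ and $p$ be the last two of them to be picked, in this order. Consider $W$ just before $q$ was picked. Since $p$ survived that step, $|h\cap W|\ge t+2$. The only vertices of $I$ in $h\cap W$ are $q$ and $p$, so $h$ contains at least $t$ vertices of $U\setminus I$. The theorem now follows from \cref{lem:peel} and \cref{obs:min}.
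\end{proof}

\begin{remark}
The lower bound from~\cite{JKSY} applies in both settings. Let $f(n)$ be the value of $\CFPt$ for $n$ points on a horizontal line with respect to intervals. This hypergraph is realised by rectangles and has the HLD property with $c=1$. For $m\ge t$, the colour that is unique on a set of $2m$ points is absent from one of its two halves, so $f(2m)\ge f(m)+1$. Hence $f(n)\ge\log_2(n/t)$. For fixed $t$ and $c\ge1$, \cref{thm:sparse} is therefore tight up to a constant factor, while \cref{thm:rectangles} is within a factor of $O(\log n)$ of this lower bound.
\end{remark}

\end{document}
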